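# A short first-passage proof of the exact asymptotics for fractional Brownian motion entering an orthant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Ji and Novikov found the exact asymptotics of the probability that a correlated fractional Brownian motion with drift ever enters a remote orthant. Their proof applies the double-sum method separately in two regimes. We prove the full theorem from one exact identity for the first entrance time and one dominated convergence argument, common to both regimes. No double sum, uniform Pickands lemma or localisation estimate is needed. The proof also establishes the existence and positivity of the Pickands-type constant and gives the limit law of the entrance time.

## 1. Introduction

### 1.1 The theorem

Let $X=AB_H$, where $B_H$ has $d$ independent standard fractional Brownian coordinates of Hurst index $H\in(0,1)$ and $A$ is a nonsingular matrix. Put $\Sigma=AA^\top$. Let $\mu,\nu\in\mathbb R^d$ satisfy $\mu_{i_*}>0$ and $\nu_{i_*}>0$ for some index $i_*$. We study
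$$P(u)=\mathbb P\big(\exists t\ge0:\ X(t)-\mu t>\nu u\big),\qquad u\to\infty .$$
Vector inequalities are componentwise, as is $x_\pm=\max(\pm x,0)$, and $|\cdot|$ is the Euclidean norm. For $t>0$ put
$$\zeta(t)=t^{-H}(\nu+\mu t),\qquad g(t)=\min_{z\ge\zeta(t)}z^\top\Sigma^{-1}z .$$
Section 2 shows that $g$ has a unique minimiser $t_0$. Let $b=\nu+\mu t_0$, let $\tilde b$ minimise $z^\top\Sigma^{-1}z$ over $z\ge b$, and let $w=\Sigma^{-1}\tilde b$. The essential, weakly essential and unessential index sets of [DJN] are
$$I=\{i:w_i>0\},\qquad K=\{j\notin I:\tilde b_j=b_j\},\qquad J=\{j\notin I:\tilde b_j>b_j\}.$$
Let $m$ be the size of $I$, and let $\Sigma_{\cdot I}$ consist of the columns of $\Sigma$ indexed by $I$. Set
$$g_I(t)=\zeta_I(t)^\top\Sigma_{II}^{-1}\zeta_I(t),\qquad \Gamma=\Sigma_{\cdot I}\Sigma_{II}^{-1},\qquad Y=X(1)-\Gamma X_I(1),\qquad \beta=(\mu-\Gamma\mu_I)_K .$$
Then $Y$ is independent of $X_I(1)$ and $Y_I=0$. The vector $Y_K$ is centred Gaussian with nonsingular covariance $\Sigma_{KK}-\Sigma_{KI}\Sigma_{II}^{-1}\Sigma_{IK}$. Define
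$$\mathcal C_K=\frac1{\sqrt{(2\pi t_0^{2H})^m\det\Sigma_{II}}}\int_{\mathbb R}e^{-g_I''(t_0)y^2/4}\,\mathbb P\big(Y_K<t_0^{-H}\beta y\big)\,dy,$$
$$\mathcal H_I(T)=\int_{\mathbb R^I}e^{w_I^\top x/t_0^{2H}}\,\mathbb P\Big(\exists t\in[0,T]:\ X_I(t)-\frac{t^{2H}}{2t_0^{2H}}\,b_I>x\Big)\,dx,$$
$$\mathcal R_I=\frac{t_0^{2H(m-1)}}{\prod_{i\in I}w_i}\sum_{i\in I}\Big(w_i\mu_i-\frac H{t_0}w_ib_i\Big)_- .$$
A condition on an empty set of coordinates is regarded as true. In particular, the probability in $\mathcal C_K$ equals $1$ if $K=\emptyset$.

**Theorem 1** ([DJN, Theorem 3.1]).

**(i)** *Suppose that $H<1/2$, or that $H>1/2$ and $H\nu_I=(1-H)t_0\mu_I$. Then $\mathcal H_I=\lim_{T\to\infty}\mathcal H_I(T)/T$ exists in $(0,\infty)$, and*
$$P(u)\sim\mathcal H_I\,\mathcal C_K\,u^{-m(1-H)+1/H+H-2}\,e^{-g_I(t_0)u^{2(1-H)}/2}.$$

**(ii)** *Suppose that $H>1/2$ and $H\nu_I\ne(1-H)t_0\mu_I$. Then $\mathcal R_I>0$, and*
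$$P(u)\sim\mathcal R_I\,\mathcal C_K\,u^{-m(1-H)+1-H}\,e^{-g_I(t_0)u^{2(1-H)}/2}.$$

### 1.2 Previous work

The case $d=1$ is due to Hüsler and Piterbarg [HP1]. The multivariate Brownian case is due to Dębicki, Hashorva, Ji and Rolski [DHJR]. The only proof of Theorem 1 that I know is the original one, which builds on the vector-valued double-sum method of Dębicki, Hashorva and Wang [DHW]. It uses:

- two uniform Pickands lemmas, one for each regime [DJN, Lemmas 4.1 and 4.3];
- two different estimates for entering the orthant in two time blocks [DJN, Lemmas 4.2 and 4.4], both resting on an integral bound of Ievlev [I];
- a localisation estimate and a piecewise analysis of $g$, adapted from [DHJR];
- the existence and positivity of $\mathcal H_I$, and an integral evaluation, taken from [DHW];
- three successive limits, in the level, the block length and the window size.

The later extensions of the vector-valued theory in [DHM] and [INS] also use double sums.

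### 1.3 What is new

The contribution is a proof of Theorem 1 that uses none of the results just listed. We decompose the event according to the first entrance time and look backwards from that time. This gives an exact integral formula for $P(u)$, formula (10). No path is counted twice, so there is no double sum to estimate.

Much earlier entrances have to be excluded only for fixed values of the integration variables and a fixed sample path. For this it suffices that the drift eventually dominates the noise. One exponential Markov inequality bounds the integrand over the entire time axis. The two regimes differ only in the elementary Lemma 2 and in the evaluation of the final constant.

Several underlying ideas are classical.

- Counting a cluster of exceedances by its first or last member appears in Aldous [Al], and in the grid-based arguments of Albin [A] and Albin and Choi [AC] for scalar stationary processes. It also appears in the theory of tail processes [PS, S]. Here we use it without a grid, so there is no discretisation error to control.
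- Conditioning on a high value goes back to Pickands [P].
- The shift invariance in Section 5.1 is a vector form of Brown–Resnick stationarity [KSH], which Dieker and Yakir [DY] applied to Pickands constants. We prove the form we need.

Apart from Gaussian regression, we use only two standard facts about Gaussian processes.

**(G1)** (Fernique [F].) If $B$ is a continuous centred Gaussian process and $M=\sup_{[0,1]}|B|$, then $\mathbb Ee^{\lambda M}<\infty$ for all $\lambda>0$.

**(G2)** Let $\xi$ be centred and jointly Gaussian with a process $V$. Weighting the probability measure by $e^{\xi-\operatorname{Var}(\xi)/2}$ leaves $V$ Gaussian with the same covariance and adds $\operatorname{Cov}(V(s),\xi)$ to its mean.

Below, $C$ and $\varepsilon$ are positive constants that depend only on $H,\Sigma,\mu,\nu$ and may change from line to line.

## 2. Deterministic preliminaries

Consider the function
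$$(t,\rho)\mapsto(\zeta(t)+\rho)^\top\Sigma^{-1}(\zeta(t)+\rho),\qquad t>0,\ \rho\in[0,\infty)^d. \tag{1}$$
Its sublevel sets are compact, because $|\zeta(t)+\rho|\ge\zeta_{i_*}(t)\to\infty$ as $t\to0$ or $t\to\infty$. Hence $g$ has a minimiser $t_0$.

**Reduction to $t_0=1$.** Replace $(\nu,\mu)$ by $(t_0^{-H}\nu,\,t_0^{1-H}\mu)$. By self-similarity, $P(u)$ is unchanged. The function $\zeta(t)$ becomes $\zeta(t_0t)$, and $b,\tilde b,w$ are multiplied by $t_0^{-H}$. The index sets and the two cases are preserved. Rescaling the integration variables shows that
$$\mathcal C_K,\quad \mathcal H_I(T),\quad \mathcal R_I\qquad\text{become}\qquad t_0^{Hm-1}\mathcal C_K,\quad t_0^{-Hm}\mathcal H_I(t_0T),\quad t_0^{1-Hm}\mathcal R_I .$$
Both assertions of the theorem are therefore invariant. **From now on $t_0=1$.**

Put
$$c=\zeta'(1)=\mu-Hb=(1-H)\mu-H\nu .$$
Case (ii) is then the case $H>1/2$, $c_I\neq0$. The first-order conditions for (1) at its minimiser $(1,\tilde b-b)$ are
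$$w\ge0,\qquad w_i(\tilde b_i-b_i)=0\ \text{ for all } i,\qquad w^\top c=0 .$$
Since $\tilde b_{i_*}>0$, we have $w\ne0$, so $I\neq\emptyset$. From $\tilde b=\Sigma w$ we get
$$b_I=\Sigma_{II}w_I,\qquad \tilde b=\Gamma b_I,\qquad \gamma:=w^\top b=w^\top\Sigma w=g(1)=g_I(1)>0 .$$

The relation $w^\top c=0$ gives $w^\top\mu=H\gamma$ and $w^\top\nu=(1-H)\gamma$. Therefore
$$w^\top\big(\zeta(e^r)-b\big)=\gamma f(r),\qquad\text{where } f(r)=(1-H)e^{-Hr}+He^{(1-H)r}-1. \tag{2}$$
For all real $r$,
$$f(r)\ge\varepsilon r^2,\qquad |e^{-Hr}-1|+|e^{(1-H)r}-1|\le C\big(|r|+f(r)\big). \tag{3}$$
The first bound holds because $f(0)=f'(0)=0$ and $f''\ge H^2(1-H)^2$. In the second, the left side is at most $C|r|$ when $|r|\le1$, and at most $C(1+f(r))$ always.

If $z\ge\zeta(e^r)$, then Cauchy–Schwarz and (2) give
$$(\gamma\, z^\top\Sigma^{-1}z)^{1/2}\ge w^\top z\ge\gamma(1+f(r)).$$
So the minimiser of $g$ is unique. Finally, expanding the quadratic form $g_I$ around $b_I$ and using (2) gives $g_I(e^r)=\gamma+\kappa r^2+o(r^2)$, where
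$$\kappa=H(1-H)\gamma+c_I^\top\Sigma_{II}^{-1}c_I .\qquad\text{Thus } g_I''(1)=2\kappa>0. \tag{4}$$

## 3. An exact formula

Put $v=u^{1-H}>1$ and
$$\delta=\begin{cases}v^{-1/H}&\text{in case (i)},\\ v^{-2}&\text{in case (ii)},\end{cases}\qquad \alpha=\min(2H,1),\qquad \eta=v\delta^\alpha .$$
Note that $\alpha>H$, and that $\eta$ is a negative power of $v$ in both cases.

**The first entrance time.** Let $\tau=\inf\{t\ge0:X(t)>v(\nu+\mu t)\}$. By self-similarity $P(u)=\mathbb P(\tau<\infty)$. Also $\tau>0$, since $\nu_{i_*}>0$. If $\tau<\infty$, the set of $t$ with $(1-\delta)t\le\tau<t$ has $dt/t$-measure $|\log(1-\delta)|$. By Fubini's theorem,
$$P(u)=\frac1{|\log(1-\delta)|}\int_0^\infty\mathbb P\big((1-\delta)t\le\tau<t\big)\,\frac{dt}t. \tag{5}$$

For a continuous vector-valued function $F$ on an interval starting at $0$, write
$$L(F)=\sup\{s:F(s)>0\},\qquad \sup\emptyset=0 .$$
We run time backwards from $t$, writing an earlier time as $t(1-h)$. Throughout the rest of the paper,
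$$h=\delta s,\qquad 0\le s\le1/\delta .$$
Since $t^{-H}X(t\,\cdot)$ has the law of $X$, the probability in (5) equals $\mathbb P(0<L(F)\le1)$, where
$$F(s)=X(1-h)-v\zeta(t)+vt^{1-H}\mu h. \tag{6}$$

**Conditioning.** The process $W(h)=X(1-h)-X(1)$ has the law of $X$ on $[0,1]$, and $W(1)=-X(1)$. We have $\operatorname{Cov}(W(h),W(1))=q(h)\Sigma$, where
$$q(h)=\tfrac12\big(1+h^{2H}-(1-h)^{2H}\big),\qquad 0\le q(h)\le h+\tfrac12h^{2H}\le2h^\alpha .$$
Hence, in the decomposition
$$X(1-h)=(1-q(h))\big(\Gamma X_I(1)+Y\big)+\big[W(h)-q(h)W(1)\big],$$
the vectors $X_I(1)$ and $Y$ and the process in brackets are independent.

Fix one copy $B$ of $X$, independent of $Y$, to be used for every $v$. The process in brackets has the law of
$$\delta^HB(s)-q(h)G,\qquad\text{where } G=\delta^HB(1/\delta)\sim N(0,\Sigma).$$
Put $t=e^{y/v}$ and condition on $X_I(1)=v\zeta_I(t)-x/v$, with $y\in\mathbb R$ and $x\in\mathbb R^I$. Substituting in (6), we see that the conditional law of $F$ is the law of the process $F_v$ given by
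$$vF_v(s)=(1-q(h))\,vz+Z_v(s)+R(s), \tag{7}$$
where
$$\begin{aligned}
z&=v\big(\Gamma\zeta_I(t)-\zeta(t)\big)-\Gamma x/v+Y,\qquad\text{so that } vz_I=-x,\\
Z_v(s)&=v\delta^HB(s)+v^2\big(\mu h-b\,q(h)\big),\\
R(s)&=-vq(h)G-v^2q(h)\big(\zeta(t)-b\big)+v^2h\,(t^{1-H}-1)\mu .
\end{aligned}$$
Both $vh$ and $vq(h)$ are at most $2\eta s^\alpha$. So (3) gives, for all $y\in\mathbb R$ and $0\le s\le1/\delta$,
$$|R(s)|\le C\eta s^\alpha\big(|G|+|y|+vf(y/v)\big). \tag{8}$$

Let $\varphi$ be the density of $X_I(1)$, and put $p=v(\zeta_I(t)-b_I)-x/v$. Expanding the square and using (2), we obtain
$$\frac{\varphi(v\zeta_I(t)-x/v)}{\varphi(vb_I)}=\exp\Big(w_I^\top x-\gamma v^2f(y/v)-\tfrac12p^\top\Sigma_{II}^{-1}p\Big)=:D_v(x,y). \tag{9}$$
The substitutions in $x$ and $y$ have Jacobians $v^{-m}$ and $v^{-1}$. Thus (5) becomes
$$P(u)=\frac{\varphi(vb_I)}{v^{m+1}|\log(1-\delta)|}\int_{\mathbb R}\int_{\mathbb R^I}D_v(x,y)\,\mathbb P\big(0<L(F_v)\le1\big)\,dx\,dy. \tag{10}$$

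## 4. Passing to the limit

Let $M=\sup_{[0,1]}|B|$. The variable $\sup_{[0,2^n]}|B|$ has the law of $2^{nH}M$, and $\sum_n\mathbb P(M>n)<\infty$ by (G1). The Borel–Cantelli lemma gives $|B(s)|=O(s^H\log s)$ almost surely as $s\to\infty$. In particular $|G|=O(\log v)$. So, almost surely,
$$|B(s)|=o(s^\alpha)\quad(s\to\infty),\qquad \eta|G|\to0\quad(v\to\infty). \tag{11}$$

Define an $\mathbb R^I$-valued process on $[0,\infty)$ by
$$Z(s)=\begin{cases}B_I(s)-\tfrac12b_Is^{2H}&\text{in case (i)},\\ c_Is&\text{in case (ii)}.\end{cases}$$

**Lemma 2.** *Write $Z_{v,I}=(Z_v)_I$.*

*(a) As $v\to\infty$, $Z_{v,I}\to Z$ and $Z_v/v\to0$, uniformly on bounded intervals.*

*(b) $|Z_{v,I}(s)|\le M+C$ for $0\le s\le1$.*

*(c) There is a fixed vector $a\in(0,\infty)^I$ such that $a^\top Z_{v,I}(s)\le|a|\,|B(s)|-\varepsilon s^\alpha$ for $1\le s\le1/\delta$.*

*Proof.* Put
$$\psi(h)=q(h)-Hh=\tfrac12\big(h^{2H}+1-2Hh-(1-h)^{2H}\big).$$
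Then
$$Z_v(s)=v\delta^HB(s)-v^2\psi(\delta s)\,b+v^2\delta s\,c .$$
We have $\psi(h)=\frac12h^{2H}+O(h^2)$ on $[0,1]$. In case (i), $v\delta^H=1$, and $v^2\delta c_I\to0$ because $H<1/2$ or $c_I=0$. In case (ii), $v\delta^H=v^{1-2H}\to0$ and $v^2\delta=1$. In both cases $v\delta\to0$. This gives (a) and (b).

For (c), we first show that $\psi(h)\ge\varepsilon h^{2H}$ on $[0,1]$. We use Bernoulli's inequality $(1-h)^\theta\le1-\theta h$ for $\theta\in[0,1]$. If $H\le1/2$, it gives $\psi(h)\ge\frac12h^{2H}$. If $H>1/2$, it gives
$$(1-h)^{2H}\le(1-h)\big(1-(2H-1)h\big)=1-2Hh+(2H-1)h^2,$$
so $\psi(h)\ge(1-H)h^{2H}$.

In case (i), take $a=w_I$. Since $w^\top c=0$, the deterministic part of $a^\top Z_{v,I}(s)$ is $-\gamma v^2\psi(\delta s)\le-\varepsilon s^{2H}\le-\varepsilon s^\alpha$.

In case (ii), some $i\in I$ has $c_i<0$, because $w_I>0$, $c_I\ne0$ and $w_I^\top c_I=0$. Obtain $a$ by slightly increasing the $i$-th coordinate of $w_I$. Then $a^\top b_I>0$ and $a^\top c_I<0$. The deterministic part is therefore at most $(a^\top c_I)s$, and $\alpha=1$. ∎

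We now apply dominated convergence to (10).

### 4.1 Domination

Take $v$ so large that $q\le1/2$ on $[0,\delta]$. If $0<L(F_v)\le1$, then $F_{v,I}(s)>0$ for some $s\le1$. By (7), this means
$$(1-q(h))\,x<Z_{v,I}(s)+R_I(s).$$
By Lemma 2(b) and (8), it follows that
$$2w_I^\top x_+\le C\big(1+M+|G|+|y|+vf(y/v)\big).$$
The law of $G$ does not depend on $v$. So $\mathbb Ee^{C(M+|G|)}$ is bounded in $v$, by (G1) and Cauchy–Schwarz. Markov's inequality gives
$$\mathbb P\big(0<L(F_v)\le1\big)\le C\exp\big(-2w_I^\top x_++C|y|+Cvf(y/v)\big).$$
Multiply by (9), drop the quadratic form in $p$, and take $v$ so large that $Cv\le\gamma v^2/2$. Since $v^2f(y/v)\ge\varepsilon y^2$ by (3), the integrand of (10) is at most
$$C\exp\Big(-\sum_{i\in I}w_i|x_i|+C|y|-\varepsilon y^2\Big)$$
for all $x$ and $y$. This function is integrable and does not depend on $v$.

### 4.2 The pointwise limit

Fix $x$ and $y$. Then $p\to yc_I$ and $v^2f(y/v)\to H(1-H)y^2/2$. By (4),
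$$D_v(x,y)\to e^{w_I^\top x-g_I''(1)y^2/4}. \tag{12}$$
We claim that, for almost every $x$ and every $y$,
$$\mathbb P\big(0<L(F_v)\le1\big)\to\mathbb P\big(0<L(Z-x)\le1\big)\,\mathbb P(Y_K>\beta y). \tag{13}$$
To prove this, fix a realisation of $(B,Y)$ for which (11) holds and no coordinate of $Y_K-\beta y$ is zero. Almost every realisation has these properties.

*Large $s$ can be ignored.* By (7), (8) and (11),
$$vF_{v,I}(s)=Z_{v,I}(s)-x+o(1)\,s^\alpha, \tag{14}$$
where the $o(1)$ is uniform in $0\le s\le1/\delta$. Take $a$ and $\varepsilon$ from Lemma 2(c). By (11), there is $S>1$, independent of $v$, such that
$$|a|\big(|B(s)|+|x|\big)<\varepsilon s^\alpha/2\qquad\text{for } s\ge S.$$
Then $a^\top F_{v,I}<0$ on $[S,1/\delta]$ for all large $v$. Letting $v\to\infty$ in Lemma 2(c) also shows that $a^\top(Z-x)<0$ on $[S,\infty)$. Since $a>0$, neither $F_{v,I}$ nor $Z-x$ visits the positive orthant after time $S$. In particular $L(Z-x)<\infty$.

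*The coordinates outside $I$.* By (7), (8), (11) and Lemma 2(a), we have $F_v(s)=(1-q(h))z+o(1)$ and $q(h)\to0$, uniformly on $[0,S]$. Moreover,
$$z=v(\tilde b-b)+y(\Gamma c_I-c)+Y+o(1).$$
Thus $z_j\to+\infty$ for $j\in J$. Since $b_K=\tilde b_K=(\Gamma b_I)_K$, we have $(c-\Gamma c_I)_K=\beta$, and so $z_K\to Y_K-\beta y$. Consequently, for large $v$,
$$L(F_v)=L(F_{v,I})\ \text{ if }Y_K>\beta y,\qquad L(F_v)=0\ \text{ otherwise}.$$

*The coordinates in $I$.* For $k=0,1$ put
$$\ell_k(x)=\sup_{s\ge k}\ \min_{i\in I}\,\big(Z_i(s)-x_i\big).$$
By continuity, $L(Z-x)>k$ if and only if $\ell_k(x)>0$. By (14) and Lemma 2(a), $vF_{v,I}\to Z-x$ uniformly on $[0,S]$. Hence, provided $\ell_k(x)\neq0$, for all large $v$ we have
$$L(F_{v,I})>k\iff L(Z-x)>k .$$
Now $\ell_k(x+r\mathbf 1)=\ell_k(x)-r$, where $\mathbf 1=(1,\dots,1)^\top$. So the zero set of $\ell_k$ meets each line parallel to $\mathbf 1$ at most once, and is Lebesgue-null. By Fubini's theorem, for almost every $x$, both $\ell_0(x)$ and $\ell_1(x)$ are almost surely nonzero.

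For such $x$, the indicator of $\{0<L(F_v)\le1\}$ converges almost surely to the indicator of $\{0<L(Z-x)\le1,\ Y_K>\beta y\}$. Since $B$ and $Y$ are independent, (13) follows.

### 4.3 The limit of the integral

We have $|\log(1-\delta)|\sim\delta$ and
$$\varphi(vb_I)=\big((2\pi)^m\det\Sigma_{II}\big)^{-1/2}e^{-\gamma v^2/2}.$$
By symmetry, $\mathbb P(Y_K>\beta y)=\mathbb P(Y_K<-\beta y)$. Apply dominated convergence in (10), using (12) and (13), and substitute $y\mapsto-y$. This gives
$$\delta\,v^{m+1}e^{\gamma v^2/2}\,P(u)\longrightarrow\Lambda\,\mathcal C_K,\qquad \Lambda:=\int_{\mathbb R^I}e^{w_I^\top x}\,\mathbb P\big(0<L(Z-x)\le1\big)\,dx. \tag{15}$$
Here $0<\mathcal C_K<\infty$, by (4) and the nondegeneracy of $Y_K$.

The factor $\delta^{-1}v^{-m-1}$ equals $u^{-m(1-H)+1/H+H-2}$ in case (i) and $u^{-m(1-H)+1-H}$ in case (ii). It remains to identify $\Lambda$ and show that it is positive.

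## 5. The constant

### 5.1 Case (i)

Define a measure on $C([0,\infty),\mathbb R^I)$ by
$$\mathsf N(E)=\int_{\mathbb R^I} e^{w_I^\top x}\,\mathbb P(Z-x\in E)\,dx .$$
We first show that $\mathsf N$ is invariant under the time shift by $1$. For measurable $\Phi\ge0$, the substitution $x\mapsto x+Z(1)$ gives
$$\mathbb E\int e^{w_I^\top x}\,\Phi\big(Z(1+\cdot)-x\big)\,dx=\int e^{w_I^\top x}\,\mathbb E\Big[e^{w_I^\top Z(1)}\,\Phi\big(Z(1+\cdot)-Z(1)-x\big)\Big]dx .$$
Here $w_I^\top Z(1)=\xi-\frac12\operatorname{Var}\xi$, with $\xi=w_I^\top B_I(1)$. By (G2), this weight adds $\frac12b_I(s^{2H}+1-|s-1|^{2H})$ to the mean of $Z(s)$. The new mean is $\frac12b_I(1-|s-1|^{2H})$.

Under the weighted measure, $Z(1+s)-Z(1)$ therefore has mean $-\frac12b_Is^{2H}$. Since $B$ has stationary increments, this process has the original law of $Z$. The invariance follows.

Let $E_k$ be the set of paths that visit the open positive orthant during $[k,k+1]$. Then
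$$\mathcal H_I(n)=\mathsf N(E_0\cup\dots\cup E_{n-1}).$$
If $Z-x\in E_0$, then $x_i<M+C$ for every $i$. So $\mathsf N(E_k)=\mathsf N(E_0)<\infty$ by (G1). By shift invariance,
$$\mathcal H_I(n+1)-\mathcal H_I(n)=\mathsf N\big(E_0\setminus(E_1\cup\dots\cup E_n)\big)\ \downarrow\ \mathsf N(0<L\le1)=\Lambda .$$
Taking Cesàro means and using the monotonicity of $\mathcal H_I(T)$, we get $\mathcal H_I(T)/T\to\Lambda<\infty$.

Shift invariance also gives $\mathsf N(k<L\le k+1)=\Lambda$ for every integer $k\ge0$. By Section 4.2, $L<\infty$ holds $\mathsf N$-almost everywhere. So $\Lambda=0$ would force $\mathsf N(L>0)=0$. This is false, because $L(Z-x)>0$ whenever $x<0$. Hence
$$\Lambda=\mathcal H_I\in(0,\infty).$$

### 5.2 Case (ii)

Here $Z(s)=c_Is$. Suppose that $L(Z-x)=\sigma\in(0,1]$. Then $x\le\sigma c_I$, with equality in some coordinate $i$ for which $c_i<0$. Equality in a second coordinate $j$ puts $x$ on the hyperplane $c_ix_j=c_jx_i$. Conversely, if $c_i<0$, $x_i=\sigma c_i$ and all the other inequalities are strict, then $L(Z-x)=\sigma$.

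Up to a null set, $\{x:0<L(Z-x)\le1\}$ is therefore the disjoint union, over $i\in I$ with $c_i<0$, of the sets
$$\{x:\ \text{for some }\sigma\in(0,1],\ \ x_i=\sigma c_i\ \text{ and }\ x_j<\sigma c_j\text{ for all }j\ne i\}.$$
Integrate first over the $x_j$ with $j\ne i$, and use $w_I^\top c_I=0$:
$$\Lambda=\sum_{i\in I}(c_i)_-\int_0^1\frac{e^{\sigma w_I^\top c_I}}{\prod_{j\in I\setminus\{i\}}w_j}\,d\sigma=\frac{\sum_{i\in I}(w_ic_i)_-}{\prod_{j\in I}w_j}=\mathcal R_I .$$
This is positive, since some $i\in I$ has $c_i<0$.

Together with (15), Sections 5.1 and 5.2 prove Theorem 1. ∎

## 6. Two by-products

The proof also gives the limit law of the entrance time. Such results were obtained for $d=1$ in [HP2] and for $H=1/2$ in [DHJR].

**Corollary 3.** *Let $T_u=\inf\{t\ge0:X(t)-\mu t>\nu u\}$, with $t_0$ general. In both cases of Theorem 1, the conditional law of $u^{-H}(T_u-t_0u)$ given $T_u<\infty$ converges weakly to the law with density proportional to*
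$$e^{-g_I''(t_0)y^2/4}\,\mathbb P\big(Y_K>t_0^{-H}\beta y\big).$$

*Proof.* By the scaling of Section 2 we may take $t_0=1$. Then $u^{-H}(T_u-u)$ has the law of $v(\tau-1)$. Let $U$ be uniform on $(0,|\log(1-\delta)|)$ and independent of $\tau$. Given $\tau<\infty$, the variable $v(\log\tau+U)$ has density proportional to
$$y\mapsto\mathbb P\big((1-\delta)e^{y/v}\le\tau<e^{y/v}\big),$$
and hence proportional to the inner integral in (10). By Section 4, this density converges in $L^1$ to the stated one. Since $vU\to0$, the variable $v\log\tau$ has the same weak limit, and therefore so does $v(\tau-1)$. ∎

**The Brownian case.** The proof also covers $H=1/2$, the case solved in [DHJR]. Take $\delta=v^{-2}$ and $t_0=1$. Then $Z_{v,I}(s)=B_I(s)-\nu_Is$ for every $v$, and we take this process as $Z$. Since $w^\top\nu=\gamma/2$, Lemma 2 holds with $a=w_I$. The weight $e^{w_I^\top Z(1)}$ has mean one and is independent of the later increments, so $\mathsf N$ is again shift invariant. Everything else is unchanged. For general $t_0$, the formula of Theorem 1(i) thus holds with the drift $t^{2H}b_I/(2t_0^{2H})$ in $\mathcal H_I(T)$ replaced by $t\nu_I/t_0$.
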